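# Pattern-based quantum functional testing with guaranteed fault coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern test writes a state into a quantum memory, waits, and checks whether the state is still there. We determine how quickly, and with how many different patterns, such a test can find every few-body fault. The faults considered are arbitrary $k$-body Lindblad generators on $n$ qubits, with no restriction on connectivity and no upper bound on their norm. Random product patterns detect every fault of strength at least $\varepsilon$, except with probability $\delta$, in a mean total idle time of at most $17(k+2)e^k\varepsilon^{-1}\ln(1/\delta)$. This is independent of $n$, optimal in $\varepsilon$ and $\delta$, and exponentially better in $k$ than the known bound for purely Hamiltonian faults. If the patterns are fixed in advance, $\Theta(n)$ product patterns are necessary and sufficient to reach this time scaling for two-body faults, and $n^{\Theta(k)}$ for $k$-body faults. The logarithmic lists familiar from classical testing therefore fall short. Two-qubit entanglement removes the obstruction: 48 Bell-pair patterns cover all two-body faults on arbitrarily large chips.

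## I. Introduction

Deciding whether a quantum processor works should be much cheaper than reconstructing what it does. Weiss *et al.* [1] pursued this idea by carrying the patterns of classical memory testing over to qubits. Their blank, checkerboard, superposition and Bell-pair patterns exposed neighbor-dependent relaxation and residual $zz$-couplings on superconducting chips. Each pattern was designed for a suspected mechanism. The authors expected the chance of missing a fault to fall exponentially with the number of independent patterns, but they gave no coverage guarantee and no bound on the test time or the number of patterns. Classically, $O(\log n)$ patterns exercise every state of every $k$ cells for fixed $k$ [2]. Lists of logarithmic length also underlie overlapping tomography and idle tomography [3,4].

Rigorous guarantees exist for related tasks. Random product states bound the fidelity of a given channel [5,6], which leaves open how long a memory should idle. Hamiltonian certification [7] addresses this question for coherent errors. Lee and Shin [8] and Bluhm *et al.* [9] detect a $k$-body deviation of size $\varepsilon$ in a time proportional to $1/\varepsilon$. The bound stated in Ref. [9] is $O(9^{2k}/\varepsilon)$, and the same analysis gives $O(9^k/\varepsilon)$ if one rejects at the first failure. For general target Hamiltonians, protocols restricted to single-qubit operations take times that grow with $n$ [10,11]. Dissipation can be separated from an unknown Hamiltonian in time $O(1/\varepsilon)$ [12,13], given a bound on the norm of the generator and additional resources such as entangled ancillas. Learning the whole generator takes a time of order at least $1/\varepsilon^2$ [14].

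Here we show that the plain circuit of Ref. [1] detects coherent and dissipative faults together, without ancillas, intermediate control or a norm bound. A heavy-tailed choice of idle times lowers the factor $9^k$ to $O(ke^k)$. We then ask how many different patterns are needed for a test time independent of $n$. To our knowledge this question has not been answered before. We settle it, up to constants, for two-body faults.

## II. Results and Discussion

An ideal memory does nothing in the rotating frame. We model a faulty one by

$$
\mathcal L(\rho)=-i[H,\rho]+\mathcal D(\rho),\qquad 
\mathcal D(\rho)=\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big), \tag{1}
$$

where $H$ and the $L_a$ are traceless without loss of generality. We call $\mathcal L$ a *$k$-body fault* if $H$ is a combination of Pauli strings of weight at most $k$ and each $L_a$ acts on at most $k$ qubits. Its *strength* is

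$$
S=h+\Gamma,\qquad h=\|H\|_2,\qquad \Gamma=\sum_a\|L_a\|_2^2, \tag{2}
$$

with $\|A\|_2^2=2^{-n}\operatorname{tr}A^\dagger A$. Thus $h$ is the root sum of squares of the Pauli coefficients of $H$, and $\Gamma$ is the total jump rate in the maximally mixed state. Detuning, dephasing, $zz$-coupling, exchange, and relaxation conditioned on a neighbor are all two-body faults.

A *shot* prepares a pattern $|\psi\rangle$, idles for a time $t$, undoes the preparation and measures all qubits. It *fails* if any outcome is 1, which happens with probability

$$
q_\psi(t)=1-\langle\psi|\,e^{t\mathcal L}(|\psi\rangle\langle\psi|)\,|\psi\rangle . \tag{3}
$$

Preparation and readout are taken to be perfect, so an ideal memory never fails.

### A. Random patterns

An *axis pattern* is specified by one axis $\alpha\in\{x,y,z\}$ and a sign vector $s\in\{\pm1\}^n$. It puts qubit $i$ into the eigenstate of $\sigma_i^\alpha$ with eigenvalue $s_i$. Given a threshold $\varepsilon$, set

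$$
\eta=9^{-k-1},\qquad t_0=\frac{\eta e^k}{\varepsilon},\qquad t_1=\frac{4e^k}{\varepsilon},\qquad \tau=\frac{t_0}{\pi}\ln\!\Big(1+\frac{16}{\eta^2}\Big). \tag{4}
$$

Each shot uses a uniformly random axis pattern. With probability $1/2$ its idle time is $\tau$. Otherwise the time is drawn from the half-Cauchy density

$$
p(t)=\frac2\pi\,\frac{t_0}{t^2+t_0^2},\qquad t\ge0, \tag{5}
$$

and is replaced by zero if it exceeds $t_1$. The mean idle time is $\tau$ in both branches.

**Theorem 1.** *For every $k$-body fault with $S\ge\varepsilon$, a shot fails with probability at least $\eta/12$. For $\delta\le1/2$, a run of $\lceil12\eta^{-1}\ln(1/\delta)\rceil$ shots therefore misses the fault with probability at most $\delta$. Its mean total idle time is at most*

$$
17(k+2)\,e^k\,\frac{\ln(1/\delta)}{\varepsilon}. \tag{6}
$$

*If instead $S\le\varepsilon/[68(k+2)e^k]$, a shot fails with probability at most $\eta/24$. These statements also hold for collective noise, where each $L_a$ is an arbitrary combination of strings of weight at most $k$.*

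The proof is in Supplemental Material Section S1. For this fault class, the theorem establishes the exponential law anticipated in Ref. [1], with an explicit exponent that does not depend on the chip size. For $k=2$ the test takes about $8748\ln(1/\delta)$ shots.

Counting failures, instead of rejecting at the first one, separates the two ranges of $S$ at a constant-factor overhead. By the Chernoff bound, the total idle time exceeds twice its mean with probability at most $\delta^3$.

The dependence on $\varepsilon$ and $\delta$ is optimal among all protocols. The fault $L=\sqrt\varepsilon\,\sigma^z_1$ applies phase flips at Poisson rate $\varepsilon$, so with probability $e^{-\varepsilon T}$ it does nothing during a total idle time $T$ (compare Ref. [13]). A protocol that accepts ideal memories with probability at least $1/2$ thus needs $T\ge\varepsilon^{-1}\ln[1/(2\delta)]$.

The gain in $k$ carries over to certification against a known $k$-body target $H_0$. In the access model of Ref. [9], a product formula replaces $H$ by $H-H_0$ without extra evolution time, so Theorem 1 gives $O(ke^k/\varepsilon)$ for that problem as well. Some exponential dependence is unavoidable. Without time reversal, certification on $n$ qubits needs time $\Omega(\min\{\varepsilon^{-2},2^{n/2}/\varepsilon\})$ when $\|H\|\le1$ [15,16]. Taking $n=k$ and small $\varepsilon$ shows that the optimal base lies between $\sqrt2$ and $e$.

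### B. Fixed product patterns

In production one would like to compile a list of patterns once and use it on every chip. A systematic fault that escapes the list then escapes every time, so a single list has to work for all faults.

We call a list *complete* for a class of faults if there are constants $A,c>0$, independent of $n$ and $\varepsilon$, with the following property. For every fault in the class with $S\ge\varepsilon$, a shot with a uniformly chosen pattern from the list and a uniform idle time in $[0,A/\varepsilon]$ fails with probability at least $c$. A complete list attains the optimal time $O(\varepsilon^{-1}\ln(1/\delta))$ with $O(\ln(1/\delta))$ shots.

**Theorem 2.** *There is an explicit list of at most $6(2n)^{k-1}$ axis patterns that is complete for $k$-body faults. In particular, $12n$ patterns suffice for two-body faults.*

For $k=2$ the sign vectors are rows of a Hadamard matrix and their negatives, written along each of the three axes. The list is far longer than its classical counterpart. The next theorem shows that this cannot be avoided, even with arbitrary single-qubit states.

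**Theorem 3.** *Fix any list of $m$ product patterns and any $\varepsilon>0$.*

*(a) If $m\le n/6$, there is a two-body Hamiltonian fault with $S\ge\varepsilon$ such that, for all listed $\psi$ and all $t$,*

$$
q_\psi(t)\le 9\,(m/n)^{1/4}\,\varepsilon t. \tag{7}
$$

*(b) Let $j\ge1$ and $\nu=\lfloor(n-1)/j\rfloor$. If $m\le\frac12(\nu/3)^j$, there is a $(2j+1)$-body Hamiltonian fault with $S\ge\varepsilon$ such that $q_\psi(t)\le2\cdot17^j\,\varepsilon t/\sqrt\nu$ for all listed $\psi$ and all $t$.*

Both bounds are linear in $t$. By the union bound they limit every schedule of shots, however the time is divided. Detecting all two-body faults with probability $1/2$ in total idle time $A/\varepsilon$ requires $m\ge n\min\{1/6,(18A)^{-4}\}$. A list of logarithmic length requires a time of order at least $(n/\log n)^{1/4}/\varepsilon$.

Together, Theorems 2 and 3 bound the length $m_k(n)$ of the shortest complete product list:

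$$
m_2(n)=\Theta(n),\qquad \Omega\big(n^{\lfloor (k-1)/2\rfloor}\big)\le m_k(n)\le O\big(n^{k-1}\big)\quad(k\ge3). \tag{8}
$$

The mechanism behind part (a) is spin locking. In a short list, the Bloch vector of some qubit is the same linear combination of the other Bloch vectors in every pattern. Weak exchange couplings can then create a large mean field that always points along the state of this qubit. The field holds the qubit in place and hides a detuning of size $\varepsilon$. There is no conflict with Theorem 1, where the patterns are drawn independently of the fault.

Neither a Hahn echo nor a different readout repairs a short list. If a shot consists of $b$ idle periods, each ideally spent in a listed pattern, the triangle inequality for the trace distance shows that the bounds grow by at most a factor $b$. For a fixed schedule, the joint output of all shots is within trace distance $(\sum q_\psi(t))^{1/2}$ of the ideal output, which limits every measurement.

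### C. Entangled patterns

A qubit in a Bell pair has zero Bloch vector and exerts no mean field. This suggests the Bell-pair patterns of Ref. [1] as a remedy. Unlike in ancilla-assisted tests, however, both partners are exposed to the fault, and errors on them can cancel. We prevent this by varying the pairing.

Let $n$ be a multiple of four. Divide the chip into blocks of four qubits, with positions $0,1,2,3$. Choose one of the three ways to split these positions into two pairs, and one of the four Bell states for each pair. Repeat the same choice in every block. This gives $3\times4\times4=48$ patterns.

**Theorem 4.** *These 48 patterns are complete for two-body faults, with arbitrary couplings within and between blocks.*

Entangling pairs of qubits inside blocks of four thus reduces the required number of patterns from $\Theta(n)$ to a constant.

### D. Patterns adapted to the hardware

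Product lists also become short when faults are known to follow the wiring. Graph colorings are commonly used to probe local terms in parallel (see, e.g., Ref. [17]), and the heavy-hexagon chips of Ref. [1] need only two colors. Take the two blank and the two checkerboard patterns of $|0\rangle$ and $|1\rangle$, together with their copies along $x$ and $y$.

**Corollary 5.** *Suppose that every Pauli term of $H$ and every $L_a$ is supported on a vertex or an edge of a bipartite graph of maximum degree $\Delta$. The twelve blank and checkerboard patterns are complete for these faults, with constants depending only on $\Delta$.*

## III. Methods

We write $d=2^n$ and $\|A\|_p=(\operatorname{tr}|A|^p/\operatorname{tr}\mathbb 1)^{1/p}$. An unmarked norm is the operator norm or the vector norm. Averages are denoted by $\mathbb E$. Besides standard inequalities, we use two known results.

The first is quantum hypercontractivity [18]. If $A$ is a Hermitian combination of Pauli strings of weight at most $k$, then

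$$
\|A\|_p\le(p-1)^{k/2}\|A\|_2\qquad(p\ge2). \tag{9}
$$

For diagonal $A$ this is Bonami's inequality for polynomials in independent signs. Hölder's inequality gives $\|A\|_2^{2p-2}\le\|A\|_1^{p-2}\|A\|_p^p$. Inserting Eq. (9) and letting $p\downarrow2$ yields, as in the classical case [19],

$$
\|A\|_1\ge e^{-k}\|A\|_2. \tag{10}
$$

Applying hypercontractivity to energy gaps and randomizing the evolution time are ideas of Refs. [8,9]. Our improvement comes from the density (5), which responds to the first absolute moment of the gaps and so lets us use Eq. (10).

The second is the construction of limited independence from BCH codes [20]. Choose $r$ with $n<2^r\le2n$ and distinct nonzero $a_1,\dots,a_n\in\mathbb F_{2^r}$. For uniform $c\in\mathbb F_2$ and $b_1,\dots,b_{k-1}\in\mathbb F_{2^r}$, let

$$
s_i=(-1)^{\,c+\operatorname{Tr}(b_1a_i+b_2a_i^3+\dots+b_{k-1}a_i^{2k-3})}, \tag{11}
$$

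where $\operatorname{Tr}$ is the field trace. Any $2k-1$ of these signs are independent and uniform. The list of Theorem 2 consists of these sign vectors, counted with multiplicity, along the three axes.

A large initial rate of change does not guarantee detection, as the locked qubit shows. The following criterion adds the condition that is missing.

**Lemma 6.** *Consider a list of patterns, a $k$-body fault with $S\ge\varepsilon$, and $C\ge2^k$. Assign to each pattern $\psi$ a vector $\xi\perp\psi$, and a number $w$ that bounds the norm of $H-\langle\psi|H|\psi\rangle$ on vectors in $\operatorname{span}\{\psi,\xi\}$. Put $\gamma=\sum_a\|(\mathbb 1-|\psi\rangle\langle\psi|)L_a\psi\|^2$. Suppose that, on average over the list,*

1. *$\mathbb E\|\xi\|^4\le1$ and $\mathbb E\operatorname{Re}\langle\xi|H|\psi\rangle\ge h/C$,*
2. *$\mathbb E w^2\le C^2h^2$,*
3. *$\mathbb E\gamma\ge2\Gamma/3$.*

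*Then a shot with a uniform idle time in $[0,6C^2/\varepsilon]$ fails with probability at least $(10C^3)^{-4}$.*

To bound $w$ we use a spin version of the number-operator estimates of many-body theory. Regard $\psi=|0\cdots0\rangle$ as a product over sites, which may be qubits or pairs. Each site has an orthonormal basis $|0\rangle,|1\rangle,\dots$. A *configuration* $u$ is a set of $|u|$ excited sites with nonzero labels $u_i$, and $u_i=0$ elsewhere. Let $E_{uv}$ act as $|u_i\rangle\langle v_i|$ on each site excited in $u$ or $v$, and as the identity on all other sites. These operators form a basis, and the coefficient of $E_{\emptyset\emptyset}=\mathbb 1$ in an operator is its expectation value in $\psi$.

**Lemma 7.** *If $A=\sum_{|u|\le k}\sum_vf_{uv}E_{uv}$ and $\varphi$ contains at most $k$ excitations, then $\|A\varphi\|^2\le8^k\|\varphi\|^2\sum_{u,v}|f_{uv}|^2$.*

Both lemmas are proved in Section S2. Sections S3–S5 contain the proofs of Theorems 2–4 and Corollary 5.

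## IV. Summary

Pattern tests detect every $k$-body Lindblad fault in a time that is independent of the chip size and optimal in the threshold and the confidence level. For two-body faults, a fixed list that achieves this needs $\Theta(n)$ product patterns. In contrast, 48 Bell-pair patterns suffice, and so do twelve product patterns if the faults follow a bipartite layout of bounded degree.

The results have limits. They assume a time-independent generator and perfect preparation and readout, and they do not cover leakage or the gate-induced frequency collisions seen in Ref. [1]. The strength $S$ refers to the whole chip, not to a single qubit. The constants in Lemma 6 establish scaling only and are far too conservative to set an experimental budget. The exact exponent in Eq. (8) for $k\ge3$ and the optimal base in Eq. (6) remain open.

## Data Availability

This work is analytical. No experiments or simulations were performed.

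## References

1. E. Weiss, M. Cech, S. Soltan, M. Koppenhöfer, M. Krebsbach, T. Wellens and D. Braun, Pattern-based quantum functional testing, arXiv:2405.20828.
2. G. Seroussi and N. H. Bshouty, Vector sets for exhaustive testing of logic circuits, IEEE Trans. Inf. Theory **34**, 513 (1988).
3. J. Cotler and F. Wilczek, Quantum overlapping tomography, Phys. Rev. Lett. **124**, 100401 (2020).
4. Idle tomography is due to R. Blume-Kohout and coworkers. For a description see B. Harper *et al.*, Crosstalk attacks and defence in a shared quantum computing environment, arXiv:2402.02753.
5. H. F. Hofmann, Phys. Rev. Lett. **94**, 160504 (2005).
6. H. Zhu and H. Zhang, Efficient verification of quantum gates with local operations, arXiv:1910.14032; Y.-C. Liu, J. Shang, X.-D. Yu and X. Zhang, Efficient verification of quantum processes, arXiv:1910.13730.
7. M. Gao, Z. Ji, Q. Wang, W. Yu and Q. Zhao, Quantum Hamiltonian certification, arXiv:2505.13217.
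8. J. Lee and M. Shin, Optimal certification of constant-local Hamiltonians, preprint (2025).
9. A. Bluhm, M. C. Caro, F. Escudero Gutiérrez, J. Lee, A. Oufkir, C. Rouzé and M. Shin, Certifying and learning local quantum Hamiltonians, arXiv:2603.29809.
10. S. T. Flammia, D. Khitrin, M. Ma, J. Sikora, Y. Tong and A. Zheng, Autonomous Hamiltonian certification and changepoint detection, arXiv:2603.26655.
11. M. Shin and Y. Tong, Hamiltonian learning and certification via eigenphase engineering, arXiv:2609.26596.
12. Y. Cai, Optimal detection of dissipation in Lindbladian dynamics, arXiv:2603.17736.
13. J. Bao, Y. Cai and Z.-X. Shang, Optimal tolerant testing of Lindbladian dissipation, arXiv:2609.38160.
14. I. Arad, Z. Chen, N. Guo, P. Rebentrost and Z. Yu, Near-optimal learning of local Lindbladians, arXiv:2606.20535.
15. F. Escudero Gutiérrez, J. Lee and S. Zur, Hamiltonian locality testing and certification do not achieve the Heisenberg limit, arXiv:2610.03205.
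16. R. R. Allen, M. C. Caro, Y. Chen, T. Gur and A. Lowe, The power of time reversal in Hamiltonian property testing, arXiv:2610.04996.
17. J. Jiménez-Rodríguez, G. Franceschetto, A. Acín and L. Pereira, Rigorous time-dependent Hamiltonian learning via continuous weak measurements, arXiv:2607.16047.
18. A. Montanaro and T. J. Osborne, Quantum boolean functions, Chicago J. Theor. Comput. Sci. (2010), arXiv:0810.2435.
19. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chapter 9.
20. N. Alon, L. Babai and A. Itai, J. Algorithms **7**, 567 (1986).
21. C. R. Rao, Suppl. J. R. Stat. Soc. **9**, 128 (1947).

---

# SUPPLEMENTAL MATERIAL

## S1. Random patterns

We prove Theorem 1, allowing collective jump operators throughout. Let $\Phi$ be a maximally entangled state of the memory and a reference system, which is used only in the analysis. Let $I(t)$ be the entanglement infidelity of $e^{t\mathcal L}$, and $I_H(t)$ that of $e^{-iHt}$.

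**Reduction to the infidelity.** This step is standard [5,6]. Expand the Kraus operators of $e^{t\mathcal L}$ as $\sum_P\kappa_{jP}P$. The numbers $\pi_P=\sum_j|\kappa_{jP}|^2$ sum to one, and $\pi_{\mathbb 1}=1-I(t)$. Averaged over the signs, a pattern along $\alpha$ passes with probability $\sum_{P\in\{\mathbb 1,\sigma^\alpha\}^{\otimes n}}\pi_P$. A nonidentity string appears in this sum for at most one axis, so

$$
\tfrac23I(t)\le\mathbb E_\psi\, q_\psi(t)\le I(t). \tag{S1}
$$

We will twice use the following consequence of the Cauchy–Schwarz inequality. For a random variable $Y\ge0$ with positive mean,

$$
\mathbb E(1-e^{-Y})\ge\mathbb E\frac{Y}{1+Y}\ge\Big[\frac1{\mathbb EY}+\frac{\mathbb EY^2}{(\mathbb EY)^2}\Big]^{-1}. \tag{S2}
$$

**No Hamiltonian can hide dissipation.** View $\mathcal L$ as a $d^2\times d^2$ matrix. Let $\lambda$ be a uniformly random eigenvalue, counted with algebraic multiplicity, and put $X=-\operatorname{Re}\lambda$. Since the semigroup is bounded, $X\ge0$. Moreover,

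$$
1-I(t)=d^{-2}\operatorname{tr}e^{t\mathcal L}\le\mathbb E e^{-Xt},\qquad \mathbb EX=-d^{-2}\operatorname{tr}\mathcal L=\Gamma,
$$

where the last equality uses $\operatorname{tr}L_a=0$.

In a Schur basis of $\mathcal L$, the values of $X$ are the diagonal entries of $-(\mathcal L+\mathcal L^\dagger)/2=-(\mathcal D+\mathcal D^\dagger)/2$. The Hamiltonian has dropped out, and $\mathbb EX^2\le\|\mathcal D\|_2^2$.

Applying Eq. (9) to the Hermitian and anti-Hermitian parts of $L_a$ gives $\|L_a\|_4^2\le2\cdot3^k\|L_a\|_2^2$. Hence

$$
\|\mathcal D\|_2\le\sum_a\big(\|L_a\|_2^2+\|L_a\|_4^2\big)\le3^{k+1}\Gamma.
$$

A similar comparison for strictly local jumps appears in Ref. [13]. Thus $\mathbb EX^2\le\Gamma^2/\eta$, and for $\Gamma t>0$ Eq. (S2) gives

$$
I(t)\ge\Big[\frac1{\Gamma t}+\frac1\eta\Big]^{-1}. \tag{S3}
$$

**Weak dissipation cannot hide a Hamiltonian.** Put $K=\sum_aL_a^\dagger L_a$, and define

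$$
\varphi_t=e^{-(iH+K/2)t}\Phi,\qquad \Phi_t=e^{-iHt}\Phi,\qquad \zeta=\varphi_t-\Phi_t .
$$

Differentiation gives

$$
\frac{d}{dt}\big(1-\|\varphi_t\|^2+2\|\zeta\|^2\big)=\langle\Phi_t|K|\Phi_t\rangle-\langle\zeta|K|\zeta\rangle\le\Gamma,
$$

because $\Phi_t$ is maximally entangled. Hence $1-\|\varphi_t\|^2+2\|\zeta\|^2\le\Gamma t$.

The true output state is the no-jump term $|\varphi_t\rangle\langle\varphi_t|$ plus a positive operator of trace $1-\|\varphi_t\|^2$. With $Q=\mathbb 1-|\Phi\rangle\langle\Phi|$ we therefore have

$$
\|Q\varphi_t\|^2\le I(t)\le\|Q\varphi_t\|^2+1-\|\varphi_t\|^2,\qquad I_H(t)=\|Q\Phi_t\|^2 .
$$

Using $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$, we obtain

$$
I_H(t)\le2I(t)+\Gamma t,\qquad I(t)\le2I_H(t)+\Gamma t. \tag{S4}
$$

**Detection.** Write $\tau=\ell t_0$. Equation (4) implies $3.6\le\ell\le1.4(k+2)$. Suppose $S\ge\varepsilon$.

If $\Gamma\tau\ge\eta/2$, then Eq. (S3) gives $I(\tau)\ge\eta/3$.

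Otherwise $\Gamma<\varepsilon/(2\ell e^k)\le\varepsilon/19$, so $\sqrt2\,h\ge4\varepsilon/3$. Let $g$ be the difference of two independent, uniformly random eigenvalues of $H$. Then $I_H(t)=\mathbb E(1-\cos gt)$, and the Fourier transform of the Cauchy density gives

$$
\int_0^\infty p(t)I_H(t)\,dt=\mathbb E\big(1-e^{-|g|t_0}\big).
$$

The variable $g$ is a uniformly random eigenvalue of $H\otimes\mathbb 1-\mathbb 1\otimes H$. This operator has weight at most $k$ and 2-norm $\sqrt2\,h$. By Eq. (10), $Y=|g|t_0$ satisfies

$$
\mathbb EY\ge\frac{4\eta}3,\qquad \frac{\mathbb EY^2}{(\mathbb EY)^2}\le e^{2k}\le\frac1{10\eta}.
$$

By Eq. (S2), the integral is at least $\eta/0.85$. Times above $t_1$ have probability at most $2t_0/(\pi t_1)=\eta/(2\pi)$, and $I_H\le1$. Hence $\int_0^{t_1}pI_H\,dt\ge\eta$. Since $\int_0^{t_1}t\,p\,dt=\tau$, Eq. (S4) yields

$$
\int_0^{t_1}p(t)I(t)\,dt\ge\frac{\eta-\Gamma\tau}2\ge\frac\eta4 .
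$$

In either case, one of the two branches has mean infidelity at least $\eta/4$. By Eq. (S1), a shot fails with probability at least $\frac23\cdot\frac12\cdot\frac\eta4=\eta/12$. Multiplying the number of shots by $\tau=\ell\eta e^k/\varepsilon$ gives Eq. (6).

**Tolerance.** We have $I_H(t)\le\min\{1,h^2t^2\}\le ht$, so Eq. (S4) gives $I(t)\le2St$. A shot therefore fails with probability at most $2S\tau$. This is at most $\eta/24$ when $S\le\varepsilon/[68(k+2)e^k]$. ∎

## S2. Detection criterion and excitation bound

**Proof of Lemma 6.** Fix a pattern and let $T=6C^2/\varepsilon$. Let $\rho_t$ be the evolved state, and let $\bar q$ be the average of $q_\psi(t)$ over $[0,T]$. For a Hermitian $O$ with $\|O\|=1$ we use three facts.

- The time average of $\operatorname{tr}[\rho_t\mathcal L^\dagger(O)]$ equals $\operatorname{tr}[O(\rho_T-\rho_0)]/T$ and is at most $2/T$.
- We have $\|\mathcal D^\dagger(O)\|\le2\sum_a\|L_a\|^2\le2^{k+1}\Gamma$, because each $L_a$ acts on at most $k$ qubits.
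- The time average of $\operatorname{tr}|\rho_t-\rho_0|$ is at most $2\sqrt{\bar q}$, by the Fuchs–van de Graaf inequality and concavity.

For $\xi\ne0$, first take $O=i(|\psi\rangle\langle\xi|-|\xi\rangle\langle\psi|)/\|\xi\|$. The operator $i[H,O]$ has norm at most $2w$. Its expectation value in $\psi$ is $2\operatorname{Re}\langle\xi|H|\psi\rangle/\|\xi\|$. By the first two facts, its time-averaged expectation value in $\rho_t$ is at most $2/T+2^{k+1}\Gamma$. The third fact then gives

$$
\operatorname{Re}\langle\xi|H|\psi\rangle\le\|\xi\|\big(T^{-1}+2^k\Gamma+2w\sqrt{\bar q}\,\big), \tag{S5}
$$

which also holds for $\xi=0$.

Next take $O=\mathbb 1-2|\psi\rangle\langle\psi|$. Then $\langle\psi|\mathcal L^\dagger(O)|\psi\rangle=2\gamma$ and $\|\mathcal L^\dagger(O)\|\le2w+2^{k+1}\Gamma$, so

$$
\gamma\le T^{-1}+2(w+2^k\Gamma)\sqrt{\bar q}. \tag{S6}
$$

Now average over the list and put $q=\mathbb E\bar q$. Hölder's inequality and $\bar q^2\le\bar q$ give $\mathbb E(\|\xi\|w\sqrt{\bar q})\le Ch\,q^{1/4}$. With the three hypotheses and $2^k\le C$, Eqs. (S5) and (S6) imply

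$$
h\le\frac CT+C^2\Gamma+2C^2Sq^{1/4},\qquad \Gamma\le\frac3{2T}+3CSq^{1/4}.
$$

Since $C\ge2$, these combine to $S\le3C^2/T+5C^3Sq^{1/4}$. The first term equals $\varepsilon/2\le S/2$. Hence $q^{1/4}\ge1/(10C^3)$. ∎

**Proof of Lemma 7.** The matrix element $\langle V|E_{uv}|U\rangle$ equals one if $u\subseteq V$ and $U$ is the disjoint union $(V\setminus u)\sqcup v$. Otherwise it vanishes. Only configurations with $|V|\le2k$ occur in $A\varphi$, and each has at most $4^k$ subconfigurations $u$. Two applications of the Cauchy–Schwarz inequality give

$$
|\langle V|A|\varphi\rangle|^2\le4^k\sum_{u\subseteq V}\Big(\sum_v|f_{uv}|^2\Big)\Big(\sum_v|\varphi_{(V\setminus u)\sqcup v}|^2\Big).
$$

Sum over $V$ and let $u$ and $Z=V\setminus u$ range independently. The result is at most $4^k\sum_{u,v}|f_{uv}|^2$ times $\sum_{Z,v}|\varphi_{Z\sqcup v}|^2$. The last sum counts each configuration of $\varphi$ at most $2^k$ times. ∎

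## S3. Fixed product patterns

**Proof of Theorem 2.** We verify the hypotheses of Lemma 6 with $C=7^k$. For a given axis $\alpha$, write each Pauli string as $R\,\sigma^\alpha_B$. Here $B$ is the set of sites carrying the letter $\alpha$, and $R$ consists of the remaining, *transverse*, letters. Let $h_{RB}$ be the coefficient of this string in $H$, let $|R|$ be the weight of $R$, and put $s_B=\prod_{i\in B}s_i$.

*Hypothesis 1.* If $h=0$, take $\xi=0$. Otherwise let $G_\alpha$ be the part of $H$ made of the strings in which at most a third of the nonidentity letters equal $\alpha$. Every string belongs to some $G_\alpha$, so $\sum_\alpha\|G_\alpha\|_2^2\ge h^2$. Every string of $G_\alpha$ has a transverse letter. The vector

$$
\xi=\frac{G_\alpha\psi}{2^kh}
$$

is therefore orthogonal to $\psi$, and it contains at most $k$ excitations.

Let $P$ be a string of $G_\alpha$ and $P'$ a string of $H$. The expectation value $\langle\psi|PP'|\psi\rangle$ vanishes unless $PP'\propto\sigma^\alpha_B$ for some $B$. In that case the two strings have the same nonempty set of transverse sites, so $|B|\le2k-1$. The average of $s_B$ then vanishes unless $P=P'$. Thus $\mathbb E_s\langle\psi|G_\alpha H|\psi\rangle=\|G_\alpha\|_2^2$, and

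$$
\mathbb E\langle\xi|H|\psi\rangle\ge\frac{h}{3\cdot2^k}\ge\frac hC .
$$

For the fourth moment, write $G_\alpha\psi=\sum_Rp_R(s)R\psi$, where $p_R=\sum_Bh_{RB}s_B$ runs over the strings of $G_\alpha$. The vectors $R\psi$ with different supports are orthogonal, and at most $2^k$ of them share a support. Hence $\|G_\alpha\psi\|^2\le2^k\sum_Rp_R^2$.

Each $p_R$ has degree at most $\lfloor k/3\rfloor$. Since $4\lfloor k/3\rfloor\le2k-1$, its first four moments are those for fully independent signs. Minkowski's inequality and Eq. (9) give

$$
\big(\mathbb E_s\|G_\alpha\psi\|^4\big)^{1/2}\le2^k\,3^{k/3}\sum_R\mathbb E_sp_R^2\le4^kh^2,
$$

so $\mathbb E\|\xi\|^4\le1$.

*Hypothesis 2.* In the local basis of the pattern, $\sigma^\alpha_i=s_i(1-2\hat n_i)$ with $\hat n_i=|1\rangle\langle1|_i$. Transverse letters are off-diagonal, with entries of modulus one. With $\hat n_J=\prod_{i\in J}\hat n_i$,

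$$
H-\langle\psi|H|\psi\rangle=\sum_{|R|+|J|\ge1}F_{RJ}\,R\,\hat n_J,\qquad F_{RJ}=(-2)^{|J|}\sum_{B\supseteq J}h_{RB}s_B. \tag{S7}
$$

Each $R\hat n_J$ is a combination of operators $E_{uv}$ with the same support. The coefficient vectors of different $R\hat n_J$ are orthogonal and have squared length $2^{|R|}$. Lemma 7 therefore allows

$$
w^2=8^k\sum_{|R|+|J|\ge1}2^{|R|}F_{RJ}^2 .
$$

The cross terms in $F_{RJ}^2$ contain at most $2(k-|R|-|J|)\le2k-2$ signs and average to zero. Using $\sum_{J\subseteq B}4^{|J|}=5^{|B|}$, we find

$$
\mathbb Ew^2\le8^k\,\mathbb E_\alpha\sum_{R,B}2^{|R|}5^{|B|}h_{RB}^2\le40^kh^2\le C^2h^2 .
$$

*Hypothesis 3.* The signs on the support of $L_a$ are independent and uniform, so $\mathbb E\|L_a\psi\|^2=\|L_a\|_2^2$. A nonidentity string is diagonal for at most one axis, so $\mathbb E|\langle\psi|L_a|\psi\rangle|^2\le\|L_a\|_2^2/3$. Subtracting and summing over $a$ gives $\mathbb E\gamma\ge2\Gamma/3$. ∎

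**Proof of Corollary 5.** The twelve patterns assign one independent sign to each sublattice. The two signs on any edge are thus independent and uniform, which is all that Hypothesis 3 requires.

For $k=2$, every string $P$ of $G_\alpha$ is fully transverse, so the $p_R$ are constants. Also, $PP'\propto\sigma_B^\alpha$ forces $B\subseteq\operatorname{supp}P'$, which is a vertex or an edge. Hypothesis 1 follows as before.

Finally, each sum in $F_{RJ}$ has at most $\Delta+1$ terms. The Cauchy–Schwarz inequality gives $w^2\le40^2(\Delta+1)h^2$ for every pattern. Lemma 6 applies with $C=49\sqrt{\Delta+1}$. ∎

## S4. Faults that escape short lists

For a product pattern $\psi=\bigotimes_i\psi_i$, write

$$
\boldsymbol\sigma\psi_i=\mathbf x_i\,\psi_i+\mathbf y_i\,\psi_i^\perp .
$$

Here $\mathbf x_i$ is the Bloch vector, and the real and imaginary parts of $\mathbf y_i$ complete it to an orthonormal frame. With the bilinear dot product,

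$$
\mathbf x_i\cdot\mathbf x_i=1,\qquad \mathbf x_i\cdot\mathbf y_i=\mathbf y_i\cdot\mathbf y_i=0,\qquad \|\mathbf y_i\cdot\boldsymbol\sigma\|=2,\qquad |y_i^\alpha|\le1 .
$$

**Proof of Theorem 3(a).** Each pattern supplies three vectors $(x_i^\alpha)_{i=1}^n\in\mathbb R^n$. Let $\Pi$ be the orthogonal projector onto the span of all $3m$ of them. Some diagonal entry, say $\Pi_{11}$, is at most $3m/n\le1/2$. For $l\ne1$, put $a_l=\Pi_{1l}/(1-\Pi_{11})$. Since $\Pi$ fixes the spanning vectors and $\Pi^2=\Pi$,

$$
\mathbf x_1=\sum_{l\ne1}a_l\mathbf x_l\ \text{ in every pattern},\qquad 0<\|a\|^2=\frac{\Pi_{11}}{1-\Pi_{11}}\le\frac{6m}n. \tag{S8}
$$

Consider the fault

$$
H=\varepsilon\sigma_1^z+M\sum_{l\ne1}a_l\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_l,\qquad M=\frac{\varepsilon}{\sqrt{2\|a\|}},
$$

which has $h\ge\varepsilon$. Fix a pattern and compare $H$ with the single-qubit Hamiltonian $H_1=\mathbf b\cdot\boldsymbol\sigma_1$, where $\mathbf b=\varepsilon\hat{\mathbf z}+M\mathbf x_1$.

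Let $\psi'$ be the pattern on qubits $2,\dots,n$, and let $\psi'_{(l)}$ be the same state with qubit $l$ flipped. For any normalized state $\varphi$ of qubit 1, Eq. (S8) gives

$$
(H-H_1)(\varphi\otimes\psi')=M\sum_{l\ne1}a_l\,(\mathbf y_l\cdot\boldsymbol\sigma)\varphi\otimes\psi'_{(l)} .
$$

The terms are mutually orthogonal, so the norm is at most $2M\|a\|$. Evolution under $H_1$ preserves the form $\varphi\otimes\psi'$. Duhamel's formula therefore gives

$$
\|e^{-iHt}\psi-e^{-iH_1t}\psi\|\le2M\|a\|t .
$$

Under $H_1$, qubit 1 flips with an amplitude of modulus $\sin\theta\,|\sin(|\mathbf b|t)|$, where $\theta$ is the angle between $\mathbf b$ and $\mathbf x_1$. (If $\mathbf b=0$, it does not flip.) Taking the cross product of $\mathbf b-M\mathbf x_1=\varepsilon\hat{\mathbf z}$ with $\mathbf x_1$ and with $\mathbf b/|\mathbf b|$ shows that $|\mathbf b|\sin\theta\le\varepsilon$ and $M\sin\theta\le\varepsilon$.

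Using $q_\psi\le1$, and bounding each minimum by a geometric mean, we get

$$
\sqrt{q_\psi(t)}\le\min\Big\{\frac\varepsilon M,\varepsilon t\Big\}+\min\{1,2M\|a\|t\}\le\varepsilon\sqrt{\frac tM}+\sqrt{2M\|a\|t}.
$$

With our choice of $M$, this reads $q_\psi(t)\le4\sqrt{2\|a\|}\,\varepsilon t$. Equation (7) follows from Eq. (S8) and $4\sqrt2\cdot6^{1/4}<9$. ∎

**Proof of Theorem 3(b).** The argument is a dimension count in the spirit of Rao's bound for orthogonal arrays [21]. Set aside one qubit, labeled 0, and form $j$ disjoint blocks of $\nu$ other qubits. An index $\mathbf i=(i_1,\dots,i_j)$ selects one qubit from each block.

Each pattern supplies $3^j$ vectors $(x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j})_{\mathbf i}\in\mathbb R^{\nu^j}$. Let $\Theta$ be the orthogonal projector onto the complement of the span of all these vectors. By assumption, $\operatorname{tr}\Theta\ge\nu^j/2$. Put $W_{ii}=\mathbb 1$ and $W_{ii'}=\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i'}$ for $i\ne i'$, and define

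$$
G=\nu^{-j}\sum_{\mathbf i,\mathbf i'}\Theta_{\mathbf i\mathbf i'}\bigotimes_{c=1}^jW_{i_ci'_c},\qquad H=2\varepsilon\,\sigma_0^z\,G .
$$

The operator $H$ is Hermitian and traceless, with weight at most $2j+1$. The normalized trace of $G$ is $\nu^{-j}\operatorname{tr}\Theta\ge1/2$, so $h\ge\varepsilon$.

It remains to show that $G$ almost annihilates each pattern. Within a block, label states by their flipped qubits. Then

$$
W_{ii'}|\emptyset\rangle=(\mathbf x_i\cdot\mathbf x_{i'})|\emptyset\rangle+(\mathbf y_i\cdot\mathbf x_{i'})|i\rangle+(\mathbf x_i\cdot\mathbf y_{i'})|i'\rangle+(\mathbf y_i\cdot\mathbf y_{i'})|ii'\rangle .
$$

With the convention $|ii\rangle=0$, this also holds for $i=i'$. In every block, choose one of the four terms and one Cartesian component of its dot product. This splits $G\psi$ into $12^j$ vectors.

Consider one of these vectors, in which the four terms are chosen $j_0,j_1,j_2,j_3$ times, respectively. Contract each index of $\Theta$ that carries a factor $x$ with the corresponding vector $(x_i^\alpha)_i$, whose length is at most $\sqrt\nu$. The result is a matrix $Y$ with $\nu^{j_1+j_3}$ rows, $\nu^{j_2+j_3}$ columns and $\|Y\|^2\le\nu^{2j_0+j_1+j_2}$.

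If $j_0=j$, then $Y=0$ by the definition of $\Theta$. Otherwise the sum of the squared entries of $Y$ is at most

$$
\|Y\|^2\operatorname{rank}Y\le\nu^{2j-j_3-\max\{j_1,j_2\}}\le\nu^{2j-1}.
$$

Each entry of $Y$ contributes to at most one basis state, with a prefactor of modulus at most $\nu^{-j}$. Each basis state receives at most $2^j$ entries. The vector under consideration thus has squared norm at most $2^j/\nu$.

Summing the $12^j$ vectors gives $\|G\psi\|\le(12\sqrt2)^j/\sqrt\nu\le17^j/\sqrt\nu$. Finally, $q_\psi(t)\le\min\{1,t^2\|H\psi\|^2\}\le t\|H\psi\|$, which proves the claim. ∎

## S5. Bell-pair patterns

**Proof of Theorem 4.** We first show that every complex combination $A=\sum_Pa_PP$ of strings of weight one or two satisfies

$$
\mathbb E\,\|(\mathbb 1-|\psi\rangle\langle\psi|)A\psi\|^2\ge\tfrac23\|A\|_2^2. \tag{S9}
$$

Fix the pairing, and write $i'$ for the partner of qubit $i$. Say that two pairs have the same *type* if they occupy the same positions in their blocks. A Bell state $\beta$ is an eigenstate of $\sigma^\alpha\otimes\sigma^\alpha$ with eigenvalue $\chi_\alpha(\beta)=\pm1$. Over the four Bell states, the signs $\chi_x,\chi_y,\chi_z$ have mean zero and are pairwise uncorrelated.

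The projector in Eq. (S9) removes the strings $\sigma_i^\alpha\sigma_{i'}^\alpha$. Every other string of $A$ maps $\psi$ to a state orthogonal to $\psi$. Take two different remaining strings $P$ and $P'$. The expectation value $\langle\psi|PP'|\psi\rangle$ vanishes unless $PP'$ is proportional to $\mathbb 1$ or to some $\sigma^\alpha\otimes\sigma^\alpha$ on every pair. Since $PP'$ has weight at most four, it is then nontrivial on one or two pairs.

If it is nontrivial on one pair, the average over Bell states vanishes. If it is nontrivial on two, the average vanishes unless both pairs have the same type and the same letter. In this last case

$$
P=\sigma_i^\alpha\sigma_l^\alpha,\qquad P'=\sigma_{i'}^\alpha\sigma_{l'}^\alpha,
$$

and the expectation value is one. Such a couple of strings contributes $|a_P+a_{P'}|^2$ to the average. Every other remaining string contributes $|a_P|^2$.

Now sum over the three pairings. There are three kinds of strings.

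- A string that is not of the form $\sigma_i^\alpha\sigma_l^\alpha$ contributes $3|a_P|^2$.
- Suppose that $i$ and $l$ occupy different positions. They lie in pairs of different type for two of the three pairings, so the string contributes at least $2|a_P|^2$.
- Suppose that $i$ and $l$ occupy the same position in two different blocks. For fixed blocks and fixed $\alpha$, let $a_0,\dots,a_3$ be the coefficients of the four such strings. Together they contribute

$$
\sum_{v<v'}|a_v+a_{v'}|^2=2\sum_v|a_v|^2+\Big|\sum_va_v\Big|^2\ge2\sum_v|a_v|^2 .
$$

Dividing by three proves Eq. (S9). Taking $A=L_a$ gives Hypothesis 3 of Lemma 6.

For the other two hypotheses, treat each pair as a site with the Bell basis, and expand $H-\langle\psi|H|\psi\rangle=\sum f_{uv}E_{uv}$. Single-qubit Pauli operators have zero expectation value in a Bell state. A string joining two different pairs is therefore a combination of operators $E_{uv}$ supported on exactly those two sites. The coefficient vectors of these strings are mutually orthogonal and have squared length 16.

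Let $H_\mu$ be the part of $H$ supported within a pair $\mu$. Its expectation value involves only three Pauli coefficients, so $\langle H_\mu\rangle^2\le3\|H_\mu\|_2^2$. The operator $H_\mu-\langle H_\mu\rangle$ thus contributes $4\|H_\mu\|_2^2+4\langle H_\mu\rangle^2\le16\|H_\mu\|_2^2$. Altogether,

$$
\sum_{u,v}|f_{uv}|^2\le16h^2 .
$$

By Lemma 7, we may take $w=32h$ on all vectors with at most two excitations. For $h>0$, choose

$$
\xi=\frac{(H-\langle\psi|H|\psi\rangle)\psi}{4h}=\frac1{4h}\sum_uf_{u\emptyset}|u\rangle ,
$$

and for $h=0$ choose $\xi=0$. This vector is orthogonal to $\psi$, contains at most two excitations, and has norm at most one. Equation (S9) with $A=H$ gives $\mathbb E\langle\xi|H|\psi\rangle\ge h/6$. Lemma 6 therefore applies with $C=32$. ∎
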